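\documentclass[12pt,aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Decoherence and the quantum trajectories that an environment can produce}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reduced quantum-trajectory models are meant to imitate the projections of system-plus-environment Bohmian trajectories. We determine exactly which models do so, for one system coordinate and a prescribed smooth reduced density matrix of finite rank and positive diagonal. A model is a limit of true projections if and only if it reproduces the intensity and its local velocity distribution is dominated, in convex order, by that of a time-dependent decomposition of the density matrix. There is no further condition on multi-time correlations. Behind two Gaussian slits with incomplete coherence, every such model is a limit of projections from environments that no longer interact with the particle. We also give a screening model that passes the test for every screening time, and find the supremum of the mean number of crossings of any point. For well-separated slits with fringe visibility $\alpha$, the largest probability of ending on the other side of the symmetry axis tends to $\frac12\sqrt{1-\alpha^2}$.
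\end{abstract}

\maketitle

\section{\label{sec1} Introduction}

The reduced density matrix of a quantum system fixes the statistics of any measurement made on that system at a given time. It does not fix the Bohmian trajectories, which depend on the context supplied by the environment. The two-slit experiment shows this clearly. After a ``which-way'' interaction, the state is
\be
 |\Psi_t\rangle=c_1|\psi_{1,t}\rangle|E_{1,t}\rangle
 +c_2|\psi_{2,t}\rangle|E_{2,t}\rangle .
 \label{two}
\ee
The intensity depends on the environment only through the overlap $\alpha=\langle E_2|E_1\rangle$. The velocity of the particle depends on the values of $E_1$ and $E_2$ at the actual configuration of the environment. The same fringes can therefore be built up by very different trajectories.

Since full Bohmian calculations are expensive, one would like to generate these trajectories from reduced quantities. Sanz and Borondo first used the streamlines of the reduced current \cite{SB07}, which give the correct intensity but never cross. They then added an exponential screening of the empty slit \cite{SB09}. This produces crossings, as expected of true projections. However, the screening was postulated, and the intensities they report change with the screening time. It was left open whether such a model corresponds to any environment, and how much crossing a given degree of coherence permits.

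Most other work starts from a chosen environment. Examples are harmonic baths \cite{NW}, the markers behind ``surrealistic'' trajectories \cite{ESSW,Mahler}, many-particle pointers \cite{TL}, and baths that induce collapse dynamics for the conditional wave function \cite{TDB,TW}. Operations on a distant entangled partner are known to change the trajectories \cite{BS,Xiao}. For a general environment, D\"urr {\it et al.}\ \cite{DGTZ} showed that the velocity is given by a conditional density matrix, whose average is the reduced one. The reduced current thus gives the mean velocity, which is also what weak measurements yield, as Luis and Sanz discussed for two slits \cite{LS}. These results say what a given environment does. We know of no earlier characterization of the motions that some environment can produce.

In this work we obtain that characterization. In Sec.~\ref{sec2} we define the environments compatible with a reduced state. The criterion is stated in Sec.~\ref{sec3}, where its necessity is proved. Sufficiency, which is the main part, is proved in Sec.~\ref{sec4} by constructing the environment. Screening and crossing are treated in Sec.~\ref{sec5}, and Sec.~\ref{sec6} discusses the scope of the results.

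\section{\label{sec2} Environments compatible with a reduced state}

We set $\hbar=m=1$ and follow the transverse coordinate $x\in\mathbb R$ for $0\le t\le T$. The reduced density matrix is
\be
 \rho_t(x,x')=\Phi(x',t)^\dagger\Phi(x,t),\qquad \Phi(x,t)\in\mathbb C^r ,
 \label{rho}
\ee
with $r$ finite. Equation~(\ref{two}) corresponds to $r=2$. We assume that $\Phi$ is smooth, normalized and nowhere zero, and that $\Phi$ and $\Phi'=\partial_x\Phi$ are continuous in $t$ as elements of $L^2$. Individual components may have nodes. The density $\rho=\Phi^\dagger\Phi$ and current $J={\rm Im}\,\Phi^\dagger\Phi'$ are assumed to satisfy
\be
 \partial_t\rho+\partial_xJ=0 .
 \label{cont}
\ee
No other equation of motion is imposed, so decoherence may still be in progress.

An {\it environment} has coordinates $y$, in a Euclidean space or a torus, and finitely many internal levels. The total wave function solves the Schr\"odinger equation with
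\be
 H=-\tfrac12\partial_x^2+\tfrac12(-i\nabla_y-{\bf A})^2+W ,
 \label{H}
\ee
where ${\bf A}(x,y,t)$ is real and $W(x,y,t)$ is a Hermitian matrix. The trajectories obey
\be
 \dot X=\frac{{\rm Im}\,\Psi^\dagger\partial_x\Psi}{\Psi^\dagger\Psi},\qquad
 \dot Y=\frac{{\rm Im}\,\Psi^\dagger\nabla_y\Psi}{\Psi^\dagger\Psi}-{\bf A}.
\ee
We require that they exist almost surely and remain $|\Psi|^2$-distributed \cite{Berndl,TT}. The environment is {\it compatible} if its reduced density matrix equals (\ref{rho}) at all times.

A {\it model} is a probability law $P$ on absolutely continuous paths $X_t$ with $\E\int_0^T|\dot X_t|dt<\infty$. It may be random and may have memory. We call it {\it realizable} if it is a weak limit, in the topology of uniform convergence of paths, of the laws of $X$ in compatible environments.

For a Hermitian $r\times r$ matrix $G$, write
\be
 \rho_G=\Phi^\dagger G\Phi,\qquad j_G={\rm Im}\,\Phi^\dagger G\Phi',\qquad
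 v_G=j_G/\rho_G .
\ee
Let $\cS$ be the compact set of positive semidefinite $r\times r$ matrices $e$ of unit trace, which we call {\it labels}. A {\it decomposition} is a positive measure $\nu$ on $\cS$ with $\int e\,\nu(de)=\mathbf 1$, that is, a positive-operator-valued measure. It splits (\ref{rho}) into components with densities $\rho_e$ and velocities $v_e$. Every way of writing (\ref{rho}) as a mixture of wave functions arises in this manner \cite{HJW}. The Cauchy--Schwarz inequality gives
\be
 j_e^2\le\rho_e\,\Phi'^\dagger e\,\Phi' .
 \label{CS}
\ee

Finally, let $\mathcal L$ be the set of continuous Lagrangians $L(t,x,v)$ that are convex in $v$ and satisfy $|L|\le C(1+|v|)$ for some $C$. Define
\be
 a_L(t,e)=\int\rho_e\,L(t,x,v_e)\,dx ,
\ee
with the integrand set to zero where $\rho_e=0$. By (\ref{CS}), the integrand is continuous and bounded by $C(|\Phi|^2+|\Phi||\Phi'|)$. Hence $a_L$ is continuous.

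\section{\label{sec3} A criterion for reduced quantum trajectory models}

Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it For a model $P$, the following are equivalent.

(i) $P$ is realizable.

(ii) For every $L\in\mathcal L$,
\be
 \E\int_0^TL(t,X_t,\dot X_t)\,dt\le
 \int_0^T\max_\nu\int a_L(t,e)\,\nu(de)\,dt ,
 \label{action}
\ee
where the maximum is over decompositions.

(iii) $X_t$ has density $\rho(\cdot,t)$ for all $t$, and there is a measurable family of decompositions $\nu_t$ such that
\be
 \rho(x,t)\,\E[f(\dot X_t)\,|\,X_t=x]\le
 \int\rho_e(x,t)\,f(v_e(x,t))\,\nu_t(de)
 \label{crit}
\ee
for almost every $(x,t)$ and all convex Lipschitz functions $f$.

Suppose in addition that $i\partial_t\Phi=H_S\Phi$, where $H_S=-\frac12\partial_x^2+V(x,t)$ with $V$ a real scalar, and that $\Phi(x,t)$ and $\Phi(x',t)$ are never parallel for $x\ne x'$. Then the environments in (i) can be chosen with $y$ on a two-dimensional torus and with no coupling to the particle:
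\be
 H=H_S-\tfrac12\Delta_y+W_E(y,t).
 \label{free}
\ee}

Taking $f(v)=\pm v$ in (\ref{crit}) recovers the known mean velocity $J/\rho$. The other convex functions limit the spread about this mean. Note that one decomposition must serve all $x$ at a given time, whereas decompositions at different times need not be related.

To prove (i)$\Rightarrow$(ii), consider first a compatible environment. Two purifications of the same state are related by an isometry \cite{HJW}. So at each time $\Psi(x,y)=K(y)\Phi(x)$, where $M=K^\dagger K$ satisfies $\int M\,dy=\mathbf 1$. The joint density is $\rho_{M(y)}$ and the particle velocity is $v_{M(y)}$, as in Ref.~\cite{DGTZ}. The image of the measure ${\rm Tr}M\,dy$ under $y\mapsto M/{\rm Tr}M$ is a decomposition. This gives (\ref{action}), and (\ref{CS}) gives
\[
 \E\int_0^T\dot X_t^2\,dt\le C_0:=\int_0^T\!\!\int|\Phi'|^2\,dx\,dt .
\]
For $\eta>0$, the Lagrangian $L+\eta v^2$ is bounded below, convex and coercive in $v$. By Tonelli's theorem \cite{BGH}, its action, set to $+\infty$ outside $H^1$, is lower semicontinuous under uniform convergence. Weak limits therefore obey (\ref{action}) up to an error $\eta C_0$, and we let $\eta\to0$. The same argument shows that every such weak limit is a model.

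For (ii)$\Rightarrow$(iii), consider the measures $\mu=dt\,\nu_t(de)$ on $[0,T]\times\cS$. They form a weakly compact convex set, since they are characterized by $\int g(t)\,e\,d\mu=\mathbf 1\int g\,dt$ for all continuous $g$. Piecewise constant choices of $\nu_t$ and the uniform continuity of $a_L$ show that the right side of (\ref{action}) equals $\max_\mu\int a_L\,d\mu$. The difference $\int a_L\,d\mu-\E\int L\,dt$ is affine in $L$, and affine and continuous in $\mu$. The minimax theorem \cite{Fan} allows us to exchange $\inf_L$ and $\max_\mu$, so a single $\mu$ makes this difference nonnegative for every $L$. The choice $L=\pm g(t,x)$ gives the position density. The choice $L=g(t,x)f(v)$, with $g\ge0$ and $f$ in a countable dense family, gives (\ref{crit}).

\section{\label{sec4} Construction of the environment}

We now assume (iii) and write $\mu=dt\,\nu_t(de)$, which has total mass $rT$. The plan is to store the components of a decomposition in different strips of $y$ space. The particle then moves with the velocity of the strip containing $Y$, and from time to time $Y$ is transferred to another strip. The obstacle is that a strip can never hold more than its Born weight, at any $x$. Steps 1--3 approximate $P$ by a finite schedule that respects this restriction pointwise. Steps 4--6 implement the schedule.

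\medskip\noindent{\it Step 1. Attaching labels to paths.}
Draw a path $\omega$ from $P$ and an independent uniform time $t$. Draw also $(t',x',e)$ from the probability measure $\rho_e\,dx\,d\mu/T$. Put
\[
 Z=(t,\arctan\omega_t,\dot\omega_t),\qquad
 Z'=(t',\arctan x',v_e(x',t')).
\]
By (\ref{crit}), $\E f(Z)\le\E f(Z')$ for every convex Lipschitz $f$ on $\mathbb R^3$. Strassen's theorem \cite{Strassen} states that integrable random vectors ordered in this way can be coupled so that $\E[Z'|Z]=Z$. The first two components are bounded and have equal second moments, so they coincide almost surely in this coupling.

Generate $(Z',e)$ from its conditional law given $Z$, and let $\theta^\omega_t$ be the law of $e$ given $(t,\omega)$. Then, almost everywhere,
\be
 \dot\omega_t=\int v_e(\omega_t,t)\,\theta_t^\omega(de),
 \label{lab1}
\ee
and for every measurable $g\ge0$,
\be
 \E\iint g(t,\omega_t,e)\,\theta_t^\omega(de)\,dt
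 =\iint g(t,x,e)\,\rho_e(x,t)\,dx\,d\mu .
 \label{lab2}
\ee

\medskip\noindent{\it Step 2. Removing nodes and spreading the paths.}
Fix a small $\delta>0$. Choose $R$ so that the set $\Omega$ of paths staying in $|x|\le R-1$ has probability at least $1-\delta$. All estimates below refer to $|x|\le R$, where $\rho$ is bounded away from zero.

For $0<\lambda<1$, put $e^\lambda=e+\lambda^2\mathbf 1$. The vector $u=(e^\lambda)^{1/2}\Phi$ has uniformly bounded derivatives and satisfies $|u|\ge\lambda\sqrt\rho$. Since $\rho_{e^\lambda}=|u|^2$ and $v_{e^\lambda}={\rm Im}\,u^\dagger u'/|u|^2$,
\be
 |\partial_xv_{e^\lambda}|\le\frac C{\rho_{e^\lambda}},\qquad
 |\partial_x^2v_{e^\lambda}|\le\frac C{\lambda\rho_{e^\lambda}},\qquad
 |\partial_x\ln\rho_{e^\lambda}|\le\frac C\lambda ,
 \label{der}
\ee
with $C$ independent of $e$ and $\lambda$. Moreover, by (\ref{CS}),
\be
 \frac{\rho_e|v_{e^\lambda}-v_e|}{\lambda}
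 =\frac{\lambda|J\rho_e-\rho j_e|}{\rho_e+\lambda^2\rho}
 \le\frac{C\lambda\sqrt{\rho_e}}{\rho_e+\lambda^2\rho}.
 \label{reg}
\ee
The last expression is bounded and tends to zero pointwise as $\lambda\to0$.

Along a path, define
\[
 B=\iint\rho_e^{-1}\,\theta_t^\omega(de)\,dt,\qquad
 D_\lambda=\iint|v_{e^\lambda}-v_e|\,\theta_t^\omega(de)\,dt .
\]
Equation~(\ref{lab2}) gives $\E[1_\Omega B]\le2RrT$. Together with (\ref{reg}) and dominated convergence, it also gives $d_\lambda:=\E[1_\Omega D_\lambda]=o(\lambda)$. We can thus choose a length $\epsilon=\epsilon(\lambda)>0$ with $d_\lambda=o(\epsilon)$ and $\epsilon=o(\lambda)$. Keep only the set $\Omega'\subset\Omega$ on which $B\le2RrT/\delta$ and $D_\lambda\le d_\lambda/\delta$. Its probability is at least $1-3\delta$.

For $\omega\in\Omega'$, let $\omega_t+z_t(\xi)$ be the trajectory of the field
\[
 w(x,t)=\int v_{e^\lambda}(x,t)\,\theta_t^\omega(de)
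\]
starting at $\omega_0+\xi$, with $0\le\xi\le\epsilon$. In the tube of radius $\sqrt{\epsilon\lambda}$ around $\omega$, Eq.~(\ref{der}) and the bound on $B$ give, for small $\lambda$,
\[
 \int\sup|\partial_xw|\,dt\le\Lambda,\qquad
 \int\sup|\partial_x^2w|\,dt\le\Lambda/\lambda ,
\]
where $\Lambda$ is independent of $\omega$ and $\lambda$. Gronwall's inequality, Eq.~(\ref{lab1}) and the identity $\ln\partial_\xi z_t=\int_0^t\partial_xw\,ds$ now yield
\be
 |z_t(0)|\le D_\lambda\exp\Lambda=o(\epsilon),\qquad
 |\ln\partial_\xi z_t|\le\Lambda,\qquad
 \frac{\partial_\xi z_t(\xi)}{\partial_\xi z_t(0)}=1+O(\epsilon/\lambda).
 \label{gron}
\ee
These bounds are uniform in $\omega$ and $t$, and they keep the trajectories inside the tube.

The displacement is thus multiplied by an almost constant factor, which depends on the path. To make this factor harmless, we use a nearly scale-invariant displacement. Fix $\ell>(2\Lambda+2)/\delta$, and let $\ln\xi$ be uniform on $[\ln\epsilon-\ell,\ln\epsilon]$. On this range, (\ref{gron}) gives $z_t>0$ and $d\ln z_t/d\ln\xi=1+o(1)$. Hence $\ln z_t$ has density at most $(1+o(1))/\ell$, and it lies in an interval of length $\ell+2\Lambda+2$ that does not depend on $\omega$ or $t$. For small $\lambda$, the density of $z_t$ is therefore bounded by a single function $\beta(z)$, supported in $|z|=O(\epsilon)$, with $\int\beta\le1+\delta$.

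Discard a further probability $\delta$ to make the density of $\xi$ continuous, and call $n^\omega(x,t)$ the resulting density of $\omega_t+z_t$. We have $n^\omega(x,t)\le\beta(x-\omega_t)$. By (\ref{lab2}), $\rho_e\le\rho_{e^\lambda}$ and the last bound in (\ref{der}), it follows that
\be
 \E\Big[1_{\Omega'}\int_Un^\omega(x,t)\,\theta_t^\omega(de)\,dt\Big]
 \le(1+\delta)^2\int_U\rho_{e^\lambda}(x,t)\,d\mu
 \label{load}
\ee
for every $x$ and every Borel set $U\subset[0,T]\times\cS$. We now fix $\lambda$ so small that (\ref{load}) holds, $|z_t|<\delta$ and $r\lambda^2<\delta/2$.

\medskip\noindent{\it Step 3. A finite schedule.}
Divide $\cS$ into finitely many small Borel cells $\cS_k$, $k\ge1$, and pick $e_k\in\cS_k$. Divide $[0,T]$ into slots $T_j=[t_j,t_{j+1}]$ of length $h$. Put
\[
 m_{jk}=\frac{\mu(T_j\times\cS_k)}h,\qquad
 p_{jk}(\omega)=\frac1h\int_{T_j}\theta_t^\omega(\cS_k)\,dt .
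\]
Equation~(\ref{lab2}) implies $\E p_{jk}\le m_{jk}$, so pairs with $m_{jk}=0$ can be omitted. Given $\omega$, draw an {\it itinerary} ${\bf k}=(k_0,k_1,\dots)$ whose entries are independent, with probabilities $p_{jk}$. Start the particle at $\omega_0+\xi$, and move it in slot $j$ with the velocity of the matrix $e_{k_j}^\lambda$.

By Kolmogorov's maximal inequality, except with probability $O(h^{1/2})$, the time spent with label $k$ up to time $t$ differs from $\int_0^t\theta_s^\omega(\cS_k)ds$ by at most $h^{1/4}+h$, for all $k$ and $t$. Discard the exceptions. The flow of a finite combination of smooth fields with bounded coefficients depends continuously, in $C^1$, on the time integrals of those coefficients. This follows by integration by parts and Gronwall's inequality. Also, $v_{e^\lambda}$ is continuous in $e$ in the $C^2$ norm.

Given $0<\eta<\delta$, we can therefore take the cells, and then $h$, so small that the trajectories and their densities differ from those of Step 2 by at most $\eta$, uniformly. We may also assume that $n^\omega$ varies by at most $\eta$ during a slot. By (\ref{load}), the total density of retained particles with $k_j=k$, at a time $t\in T_j$, is at most
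\begin{align*}
 \E[1_{\Omega'}\,p_{jk}\,(n^\omega(x,t)+\eta)]
 &\le\frac{(1+\delta)^2}h\int_{T_j\times\cS_k}\rho_{e^\lambda}(x,s)\,d\mu
 +2\eta m_{jk}\\
 &\le(1+\delta)^3m_{jk}\,\rho_{e_k^\lambda}(x,t).
\end{align*}
The last line holds when $\eta$, the cells and $h$ are small, because $\rho_{e^\lambda}$ is uniformly continuous and bounded below.

Set $M_{jk}=m_{jk}e_k^\lambda/(1+\delta)$. For small cells, $\|\sum_km_{jk}e_k^\lambda-\mathbf 1\|<\delta$, so $M_{j0}=\mathbf 1-\sum_{k\ge1}M_{jk}$ is also positive definite. Multiply the weights of all retained particles by $(1+\delta)^{-5}$, and let $n_{\bf k}(x,t)$ be the density of those with itinerary ${\bf k}$. These particles stay in $|x|<R$, move in slot $j$ with velocity $v_{M_{jk_j}}$, and satisfy
\be
 \sum_{{\bf k}:\,k_j=k}n_{\bf k}(x,t)\le\frac{\rho_{M_{jk}}(x,t)}{1+\delta},
 \qquad t\in T_j .
 \label{pack}
\ee
This schedule is obtained from $P$ by discarding probability $O(\delta)$ and displacing the remaining paths by at most $2\delta$.

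\medskip\noindent{\it Step 4. Hamiltonians for prescribed currents.}
Let $y\in\mathbb T^2=(\mathbb R/\mathbb Z)^2$. Suppose that $M(y,t)$ is smooth and positive definite, with $\int M\,dy=\mathbf 1$, and that a smooth vector field ${\bf F}(x,y,t)$ satisfies
\be
 \partial_t\rho_M+\partial_xj_M+\nabla_y\cdot{\bf F}=0 .
 \label{full}
\ee
We claim that some compatible environment has density $\rho_M$ and guidance equations
\be
 \dot X=v_M,\qquad\dot Y={\bf F}/\rho_M .
 \label{guide}
\ee

We use an algebraic fact. If $K$ has full column rank and $K^\dagger Z$ is Hermitian, then, with $K^+=(K^\dagger K)^{-1}K^\dagger$, the matrix
\be
 W=ZK^++(ZK^+)^\dagger-(K^+)^\dagger(K^\dagger Z)K^+
 \label{W}
\ee
is Hermitian and satisfies $WK=Z$.

Take $\Psi=M^{1/2}\Phi$, which has the reduced matrix (\ref{rho}), and ${\bf A}=({\rm Im}\,\Psi^\dagger\nabla_y\Psi-{\bf F})/\rho_M$. For
\[
 Z=[\,i\partial_t+\tfrac12\partial_x^2-\tfrac12(-i\nabla_y-{\bf A})^2\,]\Psi ,
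\]
Eq.~(\ref{full}) says that $\Psi^\dagger Z$ is real. So (\ref{W}) with $K=\Psi$ supplies the potential in (\ref{H}). The velocities are smooth, the torus is compact, and the mean distance traveled by $X$ is at most $\sqrt{TC_0}$. Hence the trajectories exist almost surely \cite{TT}, which proves the claim.

The coupling can be avoided if $i\partial_t\Phi=H_S\Phi$ and $F_l=\Phi^\dagger I_l\Phi$, for smooth Hermitian matrices $I_1(y,t)$, $I_2(y,t)$ with
\be
 \partial_tM+\partial_{y_1}I_1+\partial_{y_2}I_2=0 .
 \label{mat}
\ee
For this we construct a rectangular matrix $K(y,t)$ such that
\be
 K^\dagger K=M,\qquad
 \frac{K^\dagger\partial_{y_l}K-(\partial_{y_l}K)^\dagger K}{2i}=I_l ,
 \label{NR}
\ee
by the device used for universal connections in Ref.~\cite{NR}.

Choose $\gamma>0$ below all eigenvalues of $M$, and put $K_0=(M-\gamma\mathbf 1)^{1/2}$. Let $I_l^0$ be the value of the second expression in (\ref{NR}) for $K_0$. Fix a basis $G_a$ of the Hermitian matrices with $G_a\ge0$ and $\sum_aG_a=\mathbf 1$, and expand $I_l-I_l^0=\sum_af_{la}G_a$. For a large integer $n$, form $K$ by stacking $K_0$ and the blocks
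\[
 \exp(\pm2\pi iny_l)\Big(\frac\gamma4\pm\frac{f_{la}}{4\pi n}\Big)^{1/2}G_a^{1/2},
\]
for all $l$, $a$ and both signs. These blocks add $\gamma\mathbf 1$ to $K^\dagger K$ and $\sum_af_{la}G_a$ to the $l$th current, so (\ref{NR}) holds.

With $Z=(i\partial_t+\frac12\Delta_y)K$, the matrix $K^\dagger Z-Z^\dagger K$ is $i$ times the left side of (\ref{mat}), and hence vanishes. Equation~(\ref{W}) then gives a smooth potential $W_E(y,t)$. The wave function $\Psi=K\Phi$ evolves under (\ref{free}), is compatible, and yields (\ref{guide}).

\medskip\noindent{\it Step 5. Sorting the environment coordinate.}
Let $\mathcal F$ be a real linear space of continuous functions on $[-R,R]$ that contains the constants and separates points. Let $\Gamma$ be the group of maps of $[-R,R]\times\mathbb T^2$ generated by the volume-preserving flows
\be
 \dot x=0,\qquad\dot y=f(x)\,\nabla^\perp s(y),
 \label{stir}
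\ee
where $f\in\mathcal F$, $s$ is smooth and $\nabla^\perp=(\partial_{y_2},-\partial_{y_1})$. Consider two finite families of disjoint Borel sets, $A_k$ and $A_k'$. Suppose that, at almost every $x$, the section of $A_k$ has no larger area than that of $A_k'$. We claim that an element of $\Gamma$ sends every $A_k$ into $A_k'$, up to an arbitrarily small volume. The argument combines ensemble control \cite{LK,ABS} with the approximation of permutations by incompressible flows \cite{Shn,BG}.

Let $\bar\Gamma$ be the closure of $\Gamma$ under convergence in measure. Since all the maps preserve volume, Lusin's theorem shows that $\bar\Gamma$ is closed under composition, and that it suffices to prove the claim for $\bar\Gamma$. Let $\mathcal A$ be the set of bounded Borel functions $f$ whose flows (\ref{stir}) lie in $\bar\Gamma$ for all trigonometric polynomials $s$. By the product formula for sums of vector fields, $\mathcal A$ is a linear space.

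It is also an algebra. Indeed, the commutator of $f\nabla^\perp s_1$ and $g\nabla^\perp s_2$ is $\pm fg\nabla^\perp\{s_1,s_2\}$, and its flow is a limit of products of the two flows. The Poisson bracket of Fourier modes with wave vectors ${\bf p}$ and ${\bf q}$ is a nonzero multiple of the mode ${\bf p}+{\bf q}$, unless ${\bf p}$ and ${\bf q}$ are parallel. Thus every trigonometric polynomial of zero mean is a sum of brackets, and $f,g\in\mathcal A$ implies $fg\in\mathcal A$.

The algebra $\mathcal A$ contains $\mathcal F$ and is closed under bounded pointwise limits. By the Stone--Weierstrass theorem it contains all continuous functions, and hence the indicators of intervals. Approximating $s$ in $C^2$, we conclude that $\bar\Gamma$ contains the flow of any smooth $\nabla^\perp s$, applied only when $x$ lies in a chosen interval.

Such a flow can exchange two adjacent squares of a grid on $\mathbb T^2$, up to an arbitrarily small area. To see this, fill most of their union with nested, centrally symmetric ovals, and let $s$ be the area enclosed by each oval, flattened near the center and the boundary. The ovals in between have a common period, and half a period reflects them through the center. Consequently $\bar\Gamma$ can approximate any permutation of the squares, chosen independently on each interval of a grid in $x$. Approximating $A_k$ and $A_k'$ by unions of grid boxes proves the claim.

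\medskip\noindent{\it Step 6. Running the schedule.}
Suppose that slot $j$ has $q$ matrices $M_{jk}$. Take a smooth partition of unity $\chi_k(y_1)$ on the circle, with $\int\chi_k=1/q$, such that $\chi_k=1$ on a neighborhood of a closed arc of length $1/[q(1+\delta)]$. Call the part of the torus over this arc {\it strip} $k$. During the slot, use
\[
 M=M_j(y_1)=q\sum_k\chi_k(y_1)M_{jk}.
\]
Near strip $k$, the particle velocity is $v_{M_{jk}}$. The Born weight of the strip at position $x$ is exactly the right side of (\ref{pack}).

Whenever $M$ depends only on $(y_1,t)$, we can solve (\ref{full}) by
\be
 F_1=-\int_0^{y_1}(\partial_t\rho_M+\partial_xj_M)\,dy_1',\qquad F_2=0 .
 \label{F}
\ee
This is periodic by (\ref{cont}). For $M=M_j$, the speed of $Y$ is bounded on $|x|\le R$. Subdividing the slots, which preserves (\ref{pack}), we can ensure that a point starting in strip $k$ remains in the region $\chi_k=1$ for a whole slot.

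At each interior time $t_j$, use a window of duration $\tau$ for three operations. First, interpolate $M$ convexly from $M_{j-1}$ to $\mathbf 1$, with the current (\ref{F}). Second, keep $M=\mathbf 1$ and apply an element of $\Gamma$, by successive currents proportional to $\rho f(x)\nabla^\perp s$. Here $\mathcal F$ consists of all smooth functions. Third, interpolate $M$ from $\mathbf 1$ to $M_j$. All time profiles are taken flat at their ends, so Step 4 applies.

Consider the limit $\tau\to0$, in which $X$ is frozen during the window. At each $x$, the first operation becomes a diffeomorphism of the torus carrying $\rho_{M_{j-1}}dy$ to $\rho\,dy$. The third becomes one carrying $\rho\,dy$ to $\rho_{M_j}dy$.

By (\ref{pack}), we can select at $t=0$ disjoint sets of configurations, one for each itinerary, lying in strip $k_0$ and having position density $n_{\bf k}(x,0)$. Suppose that they have followed the schedule up to $t_j$, apart from configurations already discarded. Let $A_k$ be the image, under the first operation, of the remaining ones with $k_j=k$. Let $A_k'$ be the preimage of strip $k$ under the third operation. Inequality (\ref{pack}) gives the area condition of Step 5. We may thus choose the second operation so that all but an arbitrarily small probability reaches the correct strip. We discard the rest, keeping the total loss over all windows below $\delta$.

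In the limit $\tau\to0$, the retained particles follow the schedule exactly. With all operations now fixed, continuous dependence of solutions of (\ref{guide}), in rescaled time inside the windows, shows that their actual paths converge uniformly to the scheduled ones. For small $\tau$, the law of $X$ is therefore within $O(\delta)$ of $P$ in the Prokhorov metric. This proves (iii)$\Rightarrow$(i).

For the last assertion of the theorem, note that $i\partial_t\Phi=H_S\Phi$ implies $\partial_t\rho_G+\partial_xj_G=0$ for every constant $G$. The current (\ref{F}) then comes from $I_1=-\int_0^{y_1}\partial_tM\,dy_1'$ and $I_2=0$, which obey (\ref{mat}). In the second operation, take $(I_1,I_2)$ proportional to $G\,\nabla^\perp s$. This realizes (\ref{stir}) with
\[
 \mathcal F=\{\rho_G(\cdot,t_j)/\rho(\cdot,t_j):G=G^\dagger\}.
\]
This space contains the constants, and it separates points because the vectors $\Phi(x,t_j)$ are pairwise nonparallel. The second part of Step 4 now gives a Hamiltonian of the form (\ref{free}). The proof is complete.

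\section{\label{sec5} Screening and crossing in the double-slit experiment}

Consider two freely spreading Gaussian beams,
\be
 \psi_{1,2}=\frac{(2\pi\sigma^2)^{-1/4}}{\sqrt{1+iu}}
 \exp\Big[-\frac{(x\mp a)^2}{4\sigma^2(1+iu)}\Big],\qquad
 u=\frac t{2\sigma^2},
\ee
with $c_1=c_2=c$ and a constant overlap $0\le\alpha<1$ established at the slits. Near the axis, $\alpha$ is the fringe visibility. With $b=a/\sigma$, normalization requires $2c^2=[1+\alpha\exp(-b^2/2)]^{-1}$. Writing $\alpha=\sin2\zeta$, with $0\le\zeta<\pi/4$, we can take $\Phi=(\phi_+,\phi_-)^{\rm T}$, where
\be
 \phi_+=c(\psi_1\cos\zeta+\psi_2\sin\zeta),\qquad
 \phi_-=c(\psi_1\sin\zeta+\psi_2\cos\zeta).
\ee
The ratio $|\psi_1/\psi_2|$ is strictly increasing in $x$, so the whole theorem applies, including (\ref{free}). We keep $\alpha$ constant because a decay imposed by hand on free, overlapping beams would violate (\ref{cont}).

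Let $v_\pm$ be the Bohmian velocities of $\phi_\pm$. The first consequence is that {\it a model whose velocity always lies between $v_+$ and $v_-$ is realizable if and only if it reproduces the intensity at all times}. Necessity is part of (iii). For sufficiency, both $J$ and $\rho\,\E[\dot X_t|X_t=x]$ solve the continuity equation with density $\rho$. Their difference is integrable and independent of $x$, so it vanishes. Bounding a convex $f$ by its chord between $v_-$ and $v_+$ then gives
\[
 \rho\,\E[f(\dot X_t)|X_t=x]\le|\phi_+|^2f(v_+)+|\phi_-|^2f(v_-),
\]
which is (\ref{crit}).

At $\alpha=0$, any screening rule of the type used in Ref.~\cite{SB09} gives a weighted average of the two single-slit velocities. For this whole family, even with weights that depend on the history of the particle, the intensity is therefore the only test.

We can also give a screening rule that passes the test for every $\alpha$ and every screening time $\tau_s$. Let $\kappa(t)=\frac12\exp(-t/\tau_s)$ and
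\be
 M_+={\rm diag}(1-\kappa,\kappa),\qquad M_-={\rm diag}(\kappa,1-\kappa).
\ee
Draw $X_0$ from $\rho$ and give the particle an independent, unbiased sign. With sign $\pm$, it moves with velocity $v_{M_\pm}$. The sign jumps with the minimal rates, in the manner of Bell \cite{Bell},
\be
 w_{\mp\to\pm}=\frac{\kappa}{\tau_s}\,
 \frac{\max(|\phi_\pm|^2-|\phi_\mp|^2,\,0)}{\rho_{M_\mp}}\le\frac1{\tau_s}.
 \label{jump}
\ee
On $[0,T]$ the velocities are smooth and grow at most linearly in $x$, so the process is well defined. Its master equation is solved by $\rho_{M_\pm}$, because
\[
 \partial_t\rho_{M_\pm}+\partial_xj_{M_\pm}
 =\frac\kappa{\tau_s}(|\phi_\pm|^2-|\phi_\mp|^2)
 =w_{\mp\to\pm}\rho_{M_\mp}-w_{\pm\to\mp}\rho_{M_\pm}.
\]
The intensity is thus independent of $\tau_s$, and (\ref{crit}) holds with equality. The model is realizable. For $\tau_s=\infty$ it gives the streamlines of Ref.~\cite{SB07}. For $\tau_s\to0$ it gives the trajectories of $\phi_\pm$, which are the single-slit ones when $\alpha=0$.

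We turn to the amount of crossing, first for a general state (\ref{rho}). Let $\mathcal N(x_0)$ be the number of sign changes of $X_t-x_0$, and put $Q^2=\rho|\Phi'|^2-|\Phi^\dagger\Phi'|^2$, with $Q\ge0$. Then
\be
 \sup_{P\ {\rm realizable}}\E\,\mathcal N(x_0)
 =\int_0^T\sqrt{J^2+Q^2}\,\Big|_{x=x_0}dt .
 \label{cross}
\ee

To prove this, write $j_e={\rm Tr}(e\,\mathsf J)$, where $\mathsf J=(\Phi'\Phi^\dagger-\Phi\Phi'^\dagger)/2i$. This matrix has rank at most two, and its nonzero eigenvalues are among $\frac12(J\pm\sqrt{J^2+Q^2})$. For every decomposition,
\[
 \int|j_e|\,\nu(de)\le{\rm Tr}|\mathsf J|=\sqrt{J^2+Q^2}.
\]
For continuous $g\ge0$ of compact support, the area formula gives $\int g\,\mathcal N\,dx\le\int g(X_t)|\dot X_t|\,dt$. Using $L=g(x)|v|$ in (\ref{action}), we obtain the upper bound for almost every $x_0$. Since $\mathcal N$ is lower semicontinuous in $x_0$ and the right side of (\ref{cross}) is continuous, Fatou's lemma extends it to every $x_0$.

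Conversely, on short slots choose positive definite $M_{jk}$, summing to $\mathbf 1$, close to the spectral projectors of $\mathsf J(x_0,t_j)$. Build the environment of Step 6 without sorting. Its mean number of transversal crossings is the absolute flux $\iint|j_M(x_0,y,t)|\,dy\,dt$ \cite{Berndl}. Outside the windows, the strips alone contribute at the rate $\sum_k|j_{M_{jk}}|/(1+\delta)$. This comes arbitrarily close to ${\rm Tr}|\mathsf J|$, which proves (\ref{cross}).

On the symmetry axis of the two slits, $J=0$ and
\[
 Q=|\phi_+\phi_-'-\phi_-\phi_+'|=2c^2\sqrt{1-\alpha^2}\,|\psi_1\psi_1'| .
\]
The substitution $u=\tan\vartheta$ gives
\be
 \int_0^\infty|\psi_1\psi_1'|_{x=0}\,dt
 =\frac b{\sqrt{2\pi}}\int_0^{\pi/2}\exp(-\tfrac12b^2\cos^2\vartheta)\,d\vartheta
 =:\mathcal K(b).
\ee
By Laplace's method, $\mathcal K(b)=\frac12+\frac1{4b^2}+O(b^{-4})$.

Let $P_\times$ be the supremum of ${\rm Prob}(X_0X_T<0)$ over all flight times and realizable models. Equation~(\ref{cross}) bounds it from above. For a lower bound, use the mixture of the Bohmian trajectories of $\phi_+$ and $\phi_-$, which satisfies (iii). Their currents on the axis are $\pm c^2\sqrt{1-\alpha^2}\,{\rm Im}\,\psi_1^*\psi_1'$. Each of the two flows preserves order, so its probability of changing side equals the modulus of its net flux. The net flux of $\psi_1$ tends in modulus to $\frac12{\rm erf}(b/\sqrt2)$. Altogether,
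\be
 \tfrac12\,{\rm erf}(b/\sqrt2)\le
 \frac{1+\alpha\exp(-b^2/2)}{\sqrt{1-\alpha^2}}\,P_\times\le\mathcal K(b).
\ee
For well-separated slits the two bounds meet, and
\be
 P_\times=\tfrac12\sqrt{1-\alpha^2}\,\big[1+O(\sigma^2/a^2)\big].
 \label{dual}
\ee
The square root is the path distinguishability in Englert's duality relation \cite{Englert}. In the fast-screening limit of Ref.~\cite{SB09}, each particle follows a single slit, and the crossing probability approaches $\frac12$ whatever the value of $\alpha$. Equation~(\ref{dual}) shows that no environment can do this while fringes remain.

\section{\label{sec6} Final discussion and conclusions}

We have characterized the reduced trajectory models that are limits of true Bohmian projections with a prescribed reduced state. The criterion involves only the joint distribution of position and velocity at each time. If one model is realizable, so is every model with the same one-time statistics, whatever its memory. For two Gaussian slits, this entire freedom is available through potentials acting on a decoupled environment. It cannot be used for signaling, since the reduced density matrix never changes.

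The results also settle the status of screening in this setting. The screening time is not restricted by the reduced state, because the model (\ref{jump}) is realizable for all of its values. The amount of crossing is restricted, according to (\ref{cross}) and (\ref{dual}).

The environments used to prove sufficiency are engineered. They have internal levels, and we give no bound on the strength of their fields as the accuracy improves. A particular thermal bath selects one of the allowed models, and the theorem does not say which. Finally, the necessity argument extends unchanged to several system coordinates, but the displacement used in Step 2 is one-dimensional. Sufficiency for several coupled coordinates, or for infinite rank, is not proved here.

\end{document}
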